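\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,esint}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\calclayout

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Sp}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\Rz}{\mathcal R}
\newcommand{\one}{\mathbf 1}
\newcommand{\Osc}{\mathsf{Osc}(\exp L^r)}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\epsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title{Muckenhoupt's $C_p$ problem for commutators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the weights $w$ for which the iterated commutator $T^m_b$ of a
Calder\'on-Zygmund operator is controlled in $L^p(w)$ by the iterated maximal
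operator $M^{m+1}$. For $T$ itself the exact condition is now known to be
$C_p$; for commutators the available results required $C_q$ for some $q>p$.
We prove that $C_p$ is sufficient, with the sharp power of the $C_p$ constant,
for symbols in $BMO$ and in the exponential oscillation classes. A logarithmic
enlargement of $C_p$ is necessary. We show that neither result can be
improved, so that, in contrast to the case of $T$, no condition of this type
is both necessary and sufficient. We also show that control by $M$ alone
forces $w\in A_p$, and answer a related question of Lerner.
\end{abstract}

\maketitle

\section{Introduction}

Let $T$ be a Calder\'on-Zygmund operator (CZO) on $\R^n$ and let $b$ be a
locally integrable function. Our subject is the commutators
$$T^1_bf=bTf-T(bf),\qquad T^m_bf=[b,T^{m-1}_b]f,$$
and the weights for which they are controlled by a maximal operator. The model
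for such estimates is the inequality of Coifman and Fefferman \cite{CF},
\begin{equation}\label{CF}
\|Tf\|_{L^p(w)}\leq C\|Mf\|_{L^p(w)},
\end{equation}
which holds for $w\in A_\infty$. Its counterpart for commutators is due to
P\'erez \cite{P}: if $b\in BMO$ and $w\in A_\infty$, then
\begin{equation}\label{Perez}
\|T^m_bf\|_{L^p(w)}\leq C\|b\|_{BMO}^m\|M^{m+1}f\|_{L^p(w)},
\end{equation}
where $M^{m+1}$ is the Hardy-Littlewood maximal operator iterated $m+1$
times. Throughout, $1<p<\infty$.

The $A_\infty$ condition is not necessary for \eqref{CF}. Muckenhoupt
\cite{Mu} showed that if \eqref{CF} holds for the Hilbert transform, then
$w\in C_p$: there are $C,\delta>0$ such that
\begin{equation}\label{Cp}
w(E)\leq C\Big(\frac{|E|}{|Q|}\Big)^\delta\tau(Q),\qquad
\tau(Q)=\int_{\R^n}(M\one_Q)^pw,
\end{equation}
for all cubes $Q$ and measurable sets $E\subset Q$. He conjectured that the
converse is true. Sawyer \cite{Sa} extended the necessity to the Riesz
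transforms and proved that $C_q$ is sufficient when $q>p$. This left a gap,
since Kahanp\"a\"a and Mejlbro \cite{KM} found $C_p$ weights that lie in no
such $C_q$. Further progress was made in \cite{L10,L19,Ca,CLRT}, and the
conjecture was recently settled by Lerner and Ombrosi \cite{LO}. Thus $C_p$ is
the exact condition for \eqref{CF}.

Less is known about \eqref{Perez}. Cejas, Li, P\'erez and Rivera-R\'ios
\cite{CLPR} proved it for first order commutators when $w\in C_q$, $q>p$, and
to our knowledge this is the best result to date. Muckenhoupt's problem for
commutators therefore has two open parts. Is $C_p$ sufficient for
\eqref{Perez}? Is some condition of the same kind necessary and sufficient?
The standard argument does not reduce the first question to \cite{LO}. It
uses the sharp maximal function of $|T^m_bf|^\delta$ for some $\delta<1$, and
so it needs the $C_{p/\delta}$ condition.

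\medskip

We show that the answer to the first question is yes and the answer to the
second is no. Our approach comes from the work of Cruz-Uribe, Moen and Tran
\cite{CMT} on two weight bump conditions. They reduce $T^m_b$ to two sparse
operators, keep the symbol inside the averages, and let its oscillation class
determine how many logarithms it costs. We work in their scale of symbols. Fix
$m\in\N$ and $r\geq1$, and let
$$\al=\frac mr,\qquad \Phi(t)=t\log(e+t)^\al .$$
We consider the inequality
\begin{equation}\label{main}
\|T^m_bf\|_{L^p(w)}\leq C\|b\|_{\Osc}^m\|M_\Phi f\|_{L^p(w)},
\end{equation}
required for all $b\in\Osc$ and all $f\in L^\infty_c(\R^n)$; the definitions
are in Section~\ref{prelim}. When $r=1$ we have $\Osc=BMO$ and
$M_\Phi f\approx M^{m+1}f$, so \eqref{main} is \eqref{Perez}. For
$w\in A_\infty$ it was proved by P\'erez and Trujillo-Gonz\'alez \cite{PT}. We
measure weights by Canto's constant \cite{Ca},
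$$[w]_{C_p}=\sup_Q\frac1{\tau(Q)}\int_QM(w\one_Q),$$
which is finite exactly when $w\in C_p$.

\begin{theorem}\label{thm:suff}
If $T$ is a CZO and $w\in C_p$, then \eqref{main} holds with
$C\lesssim(1+[w]_{C_p})^{1+\al}$. In particular, for $b\in BMO$,
$$\|T^m_bf\|_{L^p(w)}\lesssim(1+[w]_{C_p})^{m+1}\|b\|_{BMO}^m
\|M^{m+1}f\|_{L^p(w)}.$$
For the Hilbert transform the exponent $1+\al$ cannot be lowered.
\end{theorem}

The difficulty is the following. Applied to a set where $|b-b_Q|$ is large,
\eqref{Cp} leaves an error of size $f_Q^p\tau(Q)$. The sum of these errors
over a sparse family is not bounded by $\|Mf\|_{L^p(w)}^p$: take
$w=\one_{[1,\infty)}$ and let the cubes shrink to a spike of $f$ at the
origin. We therefore compare the symbol with the function one cube at a time.
The quotient $\|f\|_{\Phi,Q}/f_Q$ measures the concentration of $f$ in $Q$.
Values of $|b-b_Q|^m$ below this quotient are paid for by $M_\Phi f$. A value
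above it is exponentially rare and bounds the concentration of $f$, and for
cubes of bounded concentration the errors can be summed.

\medskip

Next we consider necessary conditions. Let $\omega:(0,1]\to[1,\infty)$ be
non-increasing, and let $\varphi$ satisfy $\varphi(t)\gtrsim t$ and
$\varphi(t)\to0$ as $t\to0$. We write $w\in C_p(\varphi,\omega)$ if, for all
$E\subset Q$,
\begin{equation}\label{Cpomega}
w(E)\leq C\varphi\Big(\frac{|E|}{|Q|}\Big)
\int_{\R^n}(M\one_Q)^p\,\omega(M\one_Q)\,w .
\end{equation}
General tails of this kind were introduced by Lerner \cite{L10}; see also
\cite{CLRT}. Condition \eqref{Cp} is the case $\omega=1$,
$\varphi(t)=t^\delta$. Let $\Rz$ be the first Riesz transform, which is the
Hilbert transform $H$ when $n=1$.

\begin{theorem}\label{thm:nec}
If \eqref{main} holds for $T=\Rz$, then $w\in C_p(\varphi,\omega)$ with
$\omega(t)=1/\varphi(t)=\log(e/t)^{\al p}$.
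\end{theorem}

The tail here is $\int(M_\Phi\one_Q)^pw$, so this is the direct analogue of
Muckenhoupt's necessary condition. By analogy with \cite{LO} one would expect
it to be sufficient. It is not. In fact the tail in Theorem~\ref{thm:suff}
cannot be enlarged, and the tail in Theorem~\ref{thm:nec} cannot be reduced.

\begin{theorem}\label{thm:sharp}
Let $\omega:(0,1]\to[1,\infty)$ be non-increasing.
\begin{enumerate}
\item[(a)] If $\omega$ is unbounded, there is a bounded weight that satisfies
\eqref{Cpomega} with $\varphi(t)=t$ and for which \eqref{main} fails with
$T=\Rz$.
\item[(b)] If $\omega(t)=o(\log(1/t)^{\al p})$ as $t\to0$, there is a bounded
weight for which \eqref{main} holds for every CZO, but which lies in no class
$C_p(\varphi,\omega)$.
\end{enumerate}
\end{theorem}

Every $\omega$ falls under (a) or (b), so we have the following consequence.

\begin{corollary}\label{cor}
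No condition $C_p(\varphi,\omega)$ is both necessary and sufficient for
\eqref{main}, whether it is required for $\Rz$ or for all CZOs. In particular,
$C_p$ is not necessary for \eqref{Perez}.
\end{corollary}

The examples show what these conditions miss. A spike of $f$ placed where $w$
vanishes makes the commutator large without making $\|M_\Phi f\|_{L^p(w)}$
large. So \eqref{main} also depends on how small $w$ becomes. We do not give
an intrinsic description of the full class of weights satisfying \eqref{main}.

\medskip

Our last result determines the weights for which the logarithms on the
right-hand side can be dropped.

\begin{theorem}\label{thm:Ap}
Suppose $0<\int_{\R^n}w(x)(1+|x|)^{-np}\,dx<\infty$.
\begin{enumerate}
\item[(a)] The inequality $\|M^2f\|_{L^p(w)}\leq C\|Mf\|_{L^p(w)}$ holds for
all $f\in L^\infty_c$ if and only if $w\in A_p$.
\item[(b)] For $n=1$ and $T=H$, \eqref{main} holds with $M$ in place of
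$M_\Phi$ if and only if $w\in A_p$.
\end{enumerate}
\end{theorem}

Lerner \cite{L24} proved (a) under the additional hypothesis $w\in C_p$, and
asked whether the inequality can hold for a weight outside $A_p$. Part (a)
shows that it cannot.

Section~\ref{prelim} collects definitions and reduces Theorem~\ref{thm:suff}
to an estimate for sparse operators, which is proved in Section~\ref{proofs}.
Theorems~\ref{thm:nec} and~\ref{thm:sharp} are proved in
Section~\ref{necessary}, and Theorem~\ref{thm:Ap} in Section~\ref{unbumped}.

\section{Preliminaries}\label{prelim}

Cubes are half-open, with sides parallel to the axes and side length
$\ell(Q)$. We write $f(Q)=\int_Qf$, $f_Q=\fint_Qf$ and
$\|f\|_{q,Q}=(\fint_Q|f|^q)^{1/q}$. Unless we say otherwise, implicit
constants depend only on $n,p,m,r$ and $T$.

\subsection{Calder\'on-Zygmund operators}
A CZO is a bounded operator on $L^2(\R^n)$ that is given, off the support of
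the function, by a kernel with $|K(x,y)|\lesssim|x-y|^{-n}$ and the usual
H\"older regularity in each variable. For $b\in BMO$, $f\in L^\infty_c$ and
almost every $x$ outside the support of $f$,
$$T^m_bf(x)=\int_{\R^n}(b(x)-b(y))^mK(x,y)f(y)\,dy.$$
The kernel of $\Rz$ is $c_n(x_1-y_1)|x-y|^{-n-1}$.

\subsection{Orlicz spaces}
Let
$$\|f\|_{\Phi,Q}=\inf\Big\{\lambda>0:\fint_Q\Phi(|f|/\lambda)\leq1\Big\},
\qquad M_\Phi f(x)=\sup_{Q\ni x}\|f\|_{\Phi,Q}.$$
Then $\|f\|_{1,Q}\leq\|f\|_{\Phi,Q}\leq C_q\|f\|_{q,Q}$ for $q>1$. Since
$\|\one_F\|_{\Phi,Q}=1/\Phi^{-1}(|Q|/|F\cap Q|)$,
\begin{equation}\label{sets}
M_\Phi\one_F\approx M\one_F\,\log(e/M\one_F)^\al .
\end{equation}

The seminorm $\|b\|_{\Osc}$ is the infimum of the $\lambda>0$ such that
$\fint_Q\exp(|b-b_Q|^r/\lambda^r)\leq2$ for all $Q$. It dominates a multiple
of $\|b\|_{BMO}$. From the elementary inequality
$st\lesssim\Phi(s)+\exp(t^{1/\al})$ we get two forms of H\"older's inequality.
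If $\|b\|_{\Osc}\leq1$ and $E\subset Q$, then
\begin{equation}\label{holder}
\fint_Q|b-b_Q|^m|f|\lesssim\|f\|_{\Phi,Q},\qquad
\frac1{|Q|}\int_E|f|\lesssim\frac{\|f\|_{\Phi,Q}}{\log(e|Q|/|E|)^\al}.
\end{equation}

Our test symbols are roots of $BMO$ functions. If $b\geq0$, then
$\|b\|_{\Osc}\lesssim\|b^r\|_{BMO}^{1/r}$. This is the John-Nirenberg
inequality when $r=1$, and \cite[Theorem~1.5]{CMT}, which goes back to
\cite{JN}, when $r>1$. By Coifman and Rochberg \cite{CR},
$\|\log M\one_F\|_{BMO}\lesssim1$ whenever $|F|>0$. Hence, for every
$\lambda>0$,
\begin{equation}\label{roots}
\big\|(\log^+(\lambda M\one_F))^{1/r}\big\|_{\Osc}
+\big\|(\log(1/M\one_F))^{1/r}\big\|_{\Osc}\lesssim1 .
\end{equation}

\subsection{$C_p$ weights}
Canto \cite{Ca} proved that $\|w\|_{1+\delta,Q}\leq4\tau(Q)/|Q|$ with
$1/\delta=B_{n,p}\max([w]_{C_p},1)$. Apply H\"older's inequality and take the
geometric mean with the trivial bound $w(E)\leq\tau(Q)$. This gives a number
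$W$, $1\leq W\lesssim1+[w]_{C_p}$, such that
\begin{equation}\label{W}
w(E)\leq2\Big(\frac{|E|}{|Q|}\Big)^{1/W}\tau(Q),\qquad E\subset Q.
\end{equation}

\subsection{Sparse families}
We use dyadic lattices as in \cite{LN}. By the three lattice theorem there,
the cubes $3Q$, with $Q$ in a given lattice, lie in $3^n$ lattices. A family
$\Sp$ is $\eta$-sparse if there are disjoint sets $E_Q\subset Q$, $Q\in\Sp$,
with $|E_Q|\geq\eta|Q|$.

We call $\Sp$ \emph{thin} if it is a finite subset of a lattice and, for each
$Q\in\Sp$, the cubes of $\Sp$ strictly inside $Q$ cover at most $|Q|/4$. In
this case $E_Q$ denotes the uncovered part of $Q$, and the cubes $j$
generations below $Q$ cover at most $4^{-j}|Q|$. Subfamilies of thin families
are thin.

A finite $\eta$-sparse subset of a lattice is a union of
$k=\lceil4/\eta\rceil$ thin families. Indeed, the measures covered by the
successive generations below $Q$ decrease and add up to at most $|Q|/\eta$, so
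the $k$-th is at most $|Q|/4$. Now sort the cubes by the number of their
ancestors modulo $k$.

The sparse bound of \cite{LOR,IR}, in the two-term form of
\cite[Lemma~2.2]{CMT}, reads as follows. For $b\in BMO$ and $f\in L^\infty_c$
there are $3^n$ families $\Sp_j$, each $\eta_n$-sparse and contained in a
lattice, such that almost everywhere
\begin{equation}\label{sparse}
|T^m_bf(x)|\lesssim\sum_{j=1}^{3^n}\sum_{Q\in\Sp_j}
\Big(\fint_Q|b-b_Q|^m|f|+|b(x)-b_Q|^m|f|_Q\Big)\one_Q(x).
\end{equation}
By \eqref{holder} and monotone convergence, the estimate in
Theorem~\ref{thm:suff} follows from the next result.

\begin{theorem}\label{thm:sparse}
Suppose $w$ satisfies \eqref{W}, $\Sp$ is thin, $0\leq f\in L^\infty_c$ and
$\|b\|_{\Osc}\leq1$. Then
\begin{align}
\Big\|\sum_{Q\in\Sp}\|f\|_{\Phi,Q}\one_Q\Big\|_{L^p(w)}
&\lesssim W\|M_\Phi f\|_{L^p(w)},\label{first}\\
\Big\|\sum_{Q\in\Sp}|b-b_Q|^mf_Q\one_Q\Big\|_{L^p(w)}
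&\lesssim W^{1+\al}\|M_\Phi f\|_{L^p(w)}.\label{second}
\end{align}
\end{theorem}

\section{Proofs}\label{proofs}

In this section $0\leq f\in L^\infty_c$ is not zero, and we discard all cubes
with $f_Q=0$ from our families. Let
$$\Sigma(f)=\sup_{\Sp}\sum_{Q\in\Sp}f_Q^p\,w(Q),$$
where the supremum is over all thin families in all lattices.

The first lemma says that tails can be summed if the mass of $f$ does not
follow long chains of cubes. The idea of summing tails by a Marcinkiewicz
function and then absorbing them is Sawyer's \cite{Sa}. The stopping time is
of the kind used in \cite{L16}; compare the sparse bound for the vector-valued
maximal operator in \cite{CLPR}.

\begin{lemma}\label{lem:tails}
Let $\cP$ be thin and $N\geq1$. Suppose that $k\leq N$ whenever
$P_1\supsetneq\dots\supsetneq P_k$ are cubes of $\cP$ with
$f(P_k)>\frac12f(P_1)$. Then for any weight $w$,
$$\sum_{P\in\cP}f_P^p\,\tau(P)\lesssim N\,\Sigma(f).$$
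\end{lemma}

\begin{proof}
The letter $P$ denotes cubes of $\cP$, and $R,R',F,G$ denote cubes of the
lattice that contains $\cP$. Given $R$ and $j\geq0$, the cubes $P\subset R$
with $2^{-j-1}f(R)<f(P)\leq2^{-j}f(R)$ overlap at most $N$ times. Therefore
\begin{equation}\label{branch}
\sum_{P\subset R}f(P)^p\leq\sum_{j\geq0}\big(2^{-j}f(R)\big)^{p-1}Nf(R)
\lesssim Nf(R)^p.
\end{equation}
If $R$ is the smallest cube with $P\subset R$ and $x\in3R$, then
$M\one_P(x)\leq2^n|P|/|R|$. Hence
$$\sum_Pf_P^p(M\one_P)^p\lesssim N\sum_Rh(R)\one_{3R},\qquad
h(R)=\frac1{N|R|^p}\sum_{P\subset R}f(P)^p.$$
By monotone convergence we may replace $h(R)$ by $0$ for all $R$ above some
fixed side length, so that $h$ has finite support. Let $\tilde h(R)$ be the
sum of $h$ over the $3^n$ cubes of side $\ell(R)$ that make up $3R$. Then
$\sum_Rh(R)\one_{3R}=\sum_R\tilde h(R)\one_R$. We will find a finite
$\frac12$-sparse family $\mathcal F$ such that
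\begin{equation}\label{dom}
\sum_R\tilde h(R)\one_R\lesssim\sum_{F\in\mathcal F}f_{3F}^p\one_F.
\end{equation}
The cubes $3F$ split into a bounded number of thin families, so integrating
\eqref{dom} against $w$ proves the lemma.

Fix $F$ with $\tilde h(F)\neq0$ and let $\lambda=4\cdot9^nf_{3F}>0$. Among the
cubes contained in $3F$ with side at most $\ell(F)$, let $\{G\}$ be the maximal
ones with $f_G>\lambda$, and call a cube \emph{good} if it lies in no $G$.
Then $f_G\leq2^n\lambda$, and $U=\bigcup3G$ satisfies $|U|\leq|F|/4$. We claim
that
\begin{equation}\label{carleson}
\sum_{R'\text{ good}}h(R')|R'|
\leq\frac1N\sum_Pf(P)^p\sum_{\substack{R'\text{ good}\\R'\supset P}}|R'|^{1-p}
\lesssim\lambda^p|F|.
\end{equation}
A good cube $P$ contributes at most $Cf_P^p|P|\leq C\lambda^p|P|$, and
$\sum_{P\subset3F}|P|\lesssim|F|$ because $\cP$ is thin. If $P\subset G$, every
good $R'\supset P$ contains $G$, so the inner sum is at most $C|G|^{1-p}$. By
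\eqref{branch}, the cubes $P\subset G$ then contribute at most
$Cf_G^p|G|\lesssim\lambda^p|G|$ in total. Summing over $G$ gives
\eqref{carleson}.

If $R\subset F$ and $R\not\subset U$, then the $3^n$ cubes $R'$ that make up
$3R$ are good, since $R'\subset G$ would give $R\subset3G$. By
\eqref{carleson}, the function
$$V=\sum_{R\subset F,\ R\not\subset U}\tilde h(R)\one_R$$
has integral at most $Cf_{3F}^p|F|$. So for a suitable constant $C_1$, the set
$\Omega=(U\cap F)\cup\{V>C_1f_{3F}^p\}$ has measure at most $|F|/2$. Let the
children of $F$ be the maximal cubes $F'\subset\Omega$ with
$\tilde h(F')\neq0$.

Given $x\in F$, consider the cubes $R\subset F$ with $x\in R$,
$\tilde h(R)\neq0$ and $R\not\subset\Omega$. The smallest of them contains a
point $y\notin\Omega$. All of them contain $y$, so the sum of their values
$\tilde h(R)$ is at most $V(y)\leq C_1f_{3F}^p$. Thus
$$\sum_{R\subset F}\tilde h(R)\one_R\leq C_1f_{3F}^p\one_F
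+\sum_{F'}\sum_{R\subset F'}\tilde h(R)\one_R.$$
We start from the maximal cubes in the support of $\tilde h$ and iterate. The
process terminates and gives \eqref{dom}.
\end{proof}

The next estimate involves no symbol. The case $s=1$ implies the sufficiency
of $C_p$ for \eqref{CF}, for which see \cite{LO}, and we claim no priority for
this step. We give a proof because we need the exponents $s=\frac12$ and $s=p$
as well, together with the constants.

\begin{proposition}\label{prop}
If $w$ satisfies \eqref{W}, $\Sp$ is thin and $0<s\leq p$, then
$$\Big\|\Big(\sum_{Q\in\Sp}f_Q^s\one_Q\Big)^{1/s}\Big\|_{L^p(w)}
\leq C_sW^{1/s}\|Mf\|_{L^p(w)}.$$
In particular, $\Sigma(f)\lesssim W\|Mf\|_{L^p(w)}^p$.
\end{proposition}

\begin{proof}
We may assume that $Y=\|Mf\|_{L^p(w)}^p$ is finite. Then every $\tau(Q)$ is
finite.

We first check that $\Sigma(f)<\infty$. Let $f$ be supported in a cube $Q_1$
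and let $\Sp$ be any thin family, all of whose cubes meet $Q_1$. The cubes with
$\ell(Q)\leq\ell(Q_1)$ lie in $3Q_1$, and their $j$-th generation covers at
most $4^{-j}|3Q_1|$. By \eqref{W} they contribute at most
$2\|f\|_\infty^p\tau(3Q_1)\sum_j4^{-j/W}$. Each larger cube has
$Q_1\subset3Q$, so for these
$\sum|Q|^{-p}\one_Q\lesssim|Q_1|^{-p}(M\one_{Q_1})^p$, and they contribute at
most $Cf_{Q_1}^p\tau(Q_1)$. Neither bound depends on $\Sp$.

Now fix $\Sp$ and let $A_Q=\max\{f_{Q'}:Q\subset Q'\in\Sp\}$. We partition
$\Sp$ into the families
$$\Sp_{k,l}=\{Q:2^k<A_Q\leq2^{k+1},\ 2^{k-l}<f_Q\leq2^{k-l+1}\},
\qquad k\in\Z,\ l\geq0.$$
Let $\Sp^j_{k,l}$ consist of the cubes of $\Sp_{k,l}$ with exactly $j$ strict
ancestors in $\Sp_{k,l}$. These are disjoint; let $\Omega^j_{k,l}$ be their
union, and let
$$U(l,j)=\sum_k2^{(k-l)p}\,w(\Omega^j_{k,l}).$$
Since $\Omega^j_{k,l}\subset\{Mf>2^k\}$,
\begin{equation}\label{U1}
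U(l,j)\lesssim2^{-lp}Y.
\end{equation}

To get decay in $j$, let $\cP_l=\bigcup_k\bigcup_{j\geq1}\Sp^j_{k,l}$. Suppose
$P'\subsetneq P$ are in $\cP_l$, with $P'\in\Sp_{k,l}$. Let $Q$ be the
smallest cube of $\Sp_{k,l}$ that strictly contains $P'$. If $P\subsetneq Q$,
then $A_Q\leq A_P\leq A_{P'}$. This would put $P$ in $\Sp_{k,l}$ and
contradict the choice of $Q$. So $Q\subset P$, and
$$f(P')=f_{P'}|P'|\leq2f_Q\cdot\tfrac14|Q|\leq\tfrac12f(P).$$
Thus Lemma~\ref{lem:tails} applies to $\cP_l$ with $N=1$.

If $1\leq i\leq j/2$ and $P\in\Sp^i_{k,l}$, then
$|P\cap\Omega^j_{k,l}|\leq2^{-j}|P|$. By \eqref{W},
$$w(\Omega^j_{k,l})\leq2\cdot2^{-j/W}\sum_{P\in\Sp^i_{k,l}}\tau(P).$$
Averaging over $i$ and summing in $k$, we get for $j\geq2$ that
\begin{equation}\label{U2}
U(l,j)\lesssim\frac{2^{-j/W}}j\sum_{P\in\cP_l}f_P^p\,\tau(P)
\lesssim\frac{2^{-j/W}}j\,\Sigma(f).
\end{equation}

Let $\kappa\geq2$. We use \eqref{U1} for $j<\kappa W(l+1)$ and \eqref{U2} for
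the other $j$. Since $1-2^{-1/W}\geq1/(2W)$,
$$\sum_{Q\in\Sp}f_Q^p\,w(Q)\leq2^p\sum_{l,j}U(l,j)
\lesssim\sum_{l\geq0}\Big(\kappa W(l+1)2^{-lp}Y+2^{-\kappa(l+1)}\Sigma(f)\Big).$$
Taking the supremum over $\Sp$ gives
$\Sigma(f)\leq C\kappa WY+C2^{-\kappa}\Sigma(f)$. As $\Sigma(f)$ is finite, a
fixed large $\kappa$ yields $\Sigma(f)\lesssim WY$.

Insert this into \eqref{U2}. Using \eqref{U1} for $j\leq2W$, and the geometric
mean of \eqref{U1} and \eqref{U2} for $j>2W$, we obtain
$$U(l,j)\lesssim2^{-lp/2}\,2^{-j/(2W)}\,Y.$$
At each point the sum $\sum_k2^{(k-l)s}\one_{\Omega^j_{k,l}}$ is comparable to
its largest term, so its $L^{p/s}(w)$ norm is at most $C_sU(l,j)^{s/p}$. By
Minkowski's inequality,
$$\Big\|\sum_{Q\in\Sp}f_Q^s\one_Q\Big\|_{L^{p/s}(w)}
\leq C_s\sum_{l,j}U(l,j)^{s/p}\leq C_sWY^{s/p}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
To prove \eqref{first} we realize the Orlicz averages of $f$ as ordinary
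averages of another function. Let
$$\mu(Q)=\inf_{\lambda>0}\lambda\int_Q\big(1+\Phi(f/\lambda)\big).$$
Since $\Phi$ is convex,
$\|f\|_{\Phi,Q}\leq\mu(Q)/|Q|\leq2\|f\|_{\Phi,Q}$. It is immediate from the
definition that $\sum_i\mu(Q_i)\leq\mu(Q)$ for disjoint cubes $Q_i\subset Q$.
Define
$$g=\sum_{Q\in\Sp}\Big(\mu(Q)-\sum_{Q'}\mu(Q')\Big)\frac{\one_{E_Q}}{|E_Q|},$$
where $Q'$ runs over the maximal cubes of $\Sp$ strictly inside $Q$. Then
$0\leq g\in L^\infty_c$, and $g(Q)=\mu(Q)$ for all $Q\in\Sp$.

We claim that $Mg\lesssim M_\Phi f$. Let $R$ be any cube containing $x$. The
cubes of $\Sp$ that meet $R$ and have $\ell(Q)\leq\ell(R)$ lie in $3R$. So the
integral of $g$ over their union is at most
$\mu(3R)\lesssim|R|M_\Phi f(x)$. If $Q\in\Sp$ meets $R$ and
$\ell(Q)>\ell(R)$, then $x\in3Q$, and on $E_Q$ we have
$g\leq\frac43\mu(3Q)/|Q|\lesssim M_\Phi f(x)$. This proves the claim, and
\eqref{first} follows from Proposition~\ref{prop} applied to $g$ with $s=1$.

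We now prove \eqref{second}. Let $\rho_Q=\|f\|_{\Phi,Q}/f_Q\geq1$, and for
integers $t\geq1$ let
$$\cP_t=\{Q\in\Sp:\rho_Q\leq t^\al\},\qquad
E_{Q,t}=\{x\in Q:|b(x)-b_Q|^r\geq Wt\}.$$
Given $x\in Q$, choose the integer $t\geq0$ with
$Wt\leq|b(x)-b_Q|^r<W(t+1)$. If $t^\al\leq\rho_Q$, then
$|b(x)-b_Q|^m\leq(2W)^\al\rho_Q$. Otherwise $t\geq1$, $Q\in\cP_t$,
$x\in E_{Q,t}$ and $|b(x)-b_Q|^m\leq(2Wt)^\al$. Therefore
\begin{equation}\label{split}
\sum_{Q\in\Sp}|b-b_Q|^mf_Q\one_Q\leq(2W)^\al
\Big(\sum_{Q\in\Sp}\|f\|_{\Phi,Q}\one_Q+\sum_{t\geq1}t^\al G_t\Big),
\end{equation}
where $G_t=\sum_{Q\in\cP_t}f_Q\one_{E_{Q,t}}$. The first sum on the right is
controlled by \eqref{first}.

Let $P_1\supsetneq\dots\supsetneq P_k$ be cubes of $\cP_t$ with
$f(P_k)>\frac12f(P_1)$. Since $|P_k|\leq4^{1-k}|P_1|$, \eqref{holder} gives
$$f_{P_1}\leq\frac2{|P_1|}\int_{P_k}f\lesssim k^{-\al}\|f\|_{\Phi,P_1}
\leq k^{-\al}t^\al f_{P_1}.$$
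So $k\lesssim t$, and Lemma~\ref{lem:tails} applies to $\cP_t$ with
$N\approx t$. By Chebyshev's inequality $|E_{Q,t}|\leq2e^{-Wt}|Q|$, and then
\eqref{W} gives $w(E_{Q,t})\leq4e^{-t}\tau(Q)$. Hence
\begin{equation}\label{lp}
\sum_{Q\in\cP_t}f_Q^p\,w(E_{Q,t})\lesssim te^{-t}\,\Sigma(f)
\lesssim te^{-t}\,W\|Mf\|_{L^p(w)}^p.
\end{equation}
Let $\theta=p/(2p-1)$, so that $\theta/p+2(1-\theta)=1$. By H\"older's
inequality for sums,
$$G_t\leq\Big(\sum_{Q\in\cP_t}f_Q^p\one_{E_{Q,t}}\Big)^{\theta/p}
\Big(\sum_{Q\in\Sp}f_Q^{1/2}\one_Q\Big)^{2(1-\theta)}.$$
H\"older's inequality in $L^p(w)$, \eqref{lp} and Proposition~\ref{prop} with
$s=\frac12$ now give
$$\|G_t\|_{L^p(w)}\lesssim(te^{-t}W)^{\theta/p}W^{2(1-\theta)}\|Mf\|_{L^p(w)}
=(te^{-t})^{\theta/p}W\|Mf\|_{L^p(w)}.$$
We sum in $t$ in \eqref{split} and use $Mf\leq M_\Phi f$ to get
\eqref{second}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:suff}]
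Only the sharpness remains. On $\R$ let $w=|x|^{\ep-1}$,
$0<\ep<\frac12$. Then $[w]_{C_p}\leq[w]_{A_1}\lesssim1/\ep$. Let
$f=\one_{[0,1]}$ and $b=(\log^+(1/|x|))^{1/r}$, so $b\in\Osc$. For small
$x<0$ consider
$$\pi|H^m_bf(x)|=\Big|\int_0^1\frac{(b(x)-b(y))^m}{y-x}\,dy\Big|.$$
The interval $0<y<|x|$ contributes $O(1)$, because there
$|b(x)-b(y)|^r\leq\log(|x|/y)$. For $y>|x|$ the integrand is positive, and for
$y>|x|^{1/2}$ it is at least $c\log(1/|x|)^\al/y$. So
$|H^m_bf(x)|\gtrsim\log(1/|x|)^{1+\al}$, and
$\|H^m_bf\|_{L^p(w)}^p\gtrsim\ep^{-1-(1+\al)p}$. By \eqref{sets},
$\|M_\Phi f\|_{L^p(w)}^p\lesssim1/\ep$. The constant in \eqref{main} is
therefore at least $c\ep^{-1-\al}$.
\end{proof}

\section{Necessary conditions for the Riesz transform}\label{necessary}

\begin{proof}[Proof of Theorem~\ref{thm:nec}]
Let $E\subset Q$ have positive measure, and let $Q'=Q+2\ell(Q)e_1$. Put
$$b=\Big(\log^+\Big(\frac{|Q|}{|E|}M\one_E\Big)\Big)^{1/r},\qquad f=\one_{Q'}.$$
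By \eqref{roots}, $\|b\|_{\Osc}\lesssim1$. A cube that meets both $Q$ and $Q'$
has measure at least $|Q|$, so $b=0$ on $Q'$. The kernel of $\Rz$ has one sign
and has size comparable to $1/|Q|$ on $Q\times Q'$. Hence, almost everywhere
on $E$,
$$|\Rz^m_bf|=b^m|\Rz f|\gtrsim\log(|Q|/|E|)^\al .$$
Since $M\one_{Q'}\approx M\one_Q$, \eqref{main} and \eqref{sets} give
$$\log(|Q|/|E|)^{\al p}\,w(E)\lesssim
\int_{\R^n}(M\one_Q)^p\log(e/M\one_Q)^{\al p}\,w,$$
with a constant that depends on the one in \eqref{main}. Adding the trivial
bound $w(E)\leq\tau(Q)$ completes the proof.
\end{proof}

Our examples are built from Muckenhoupt's half-line weight \cite{Mu}. As in
\cite{KM}, they consist of pieces placed far apart. Both \eqref{main} and
\eqref{Cpomega} are linear in the weight, so when their constants are uniform
they pass to sums of multiples of translates. The following lemma produces
such a sum in which each piece can still be tested separately.

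\begin{lemma}\label{lem:glue}
Let $v_j$, $j\geq1$, be bounded weights such that $v_j(x-te_1)\to0$ as
$t\to+\infty$ for every $x$. Let $0\leq G_j\in L^1(\R^n)$ satisfy
$\int G_jv_j\leq A$. Then there are $\kappa_j>0$ and $z_j\in\R^n$ such that
$w=\sum_j\kappa_jv_j(\cdot-z_j)$ is bounded and
$$\int_{\R^n}G_j(\cdot-z_j)\,w\leq(A+2)\kappa_j\qquad\text{for all }j.$$
\end{lemma}

\begin{proof}
We argue inductively. Choose $\kappa_j$ so small that
$\kappa_j\|v_j\|_\infty\leq2^{-j}$ and
$\kappa_j\|v_j\|_\infty\|G_i\|_1\leq2^{-j}\kappa_i$ for $i<j$. By dominated
convergence, we can then take $z_j=-te_1$ with $t$ so large that
$\sum_{i<j}\kappa_i\int G_j(x)v_i(x+z_j-z_i)\,dx\leq\kappa_j$.
\end{proof}

Let $Q_0=[-1,1)^n$, and for $X\geq10$ let $\Pi_X=\{x:x_1\geq X\}$. We will use
three elementary estimates:
\begin{enumerate}
\item[(i)] If $Q$ meets $\Pi_X$, or if $Q$ meets $Q_0$ and $\ell(Q)\geq X$,
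then $\int_{\Pi_X}(M\one_Q)^p\gtrsim|Q|$.
\item[(ii)] If $Q$ meets $Q_0$ and $\ell(Q)\leq2$, then
$\int_{Q_0}(M\one_Q)^p\gtrsim|Q|$.
\item[(iii)] If $Q$ meets $Q_0$ and $2<\ell(Q)<X$, then
$$\int_{\Pi_X}(M\one_Q)^p\,\omega(M\one_Q)\gtrsim
X^{n(1-p)}|Q|^p\,\omega(|Q|/X^n).$$
\end{enumerate}
For (i) and (ii), integrate over $5Q$. For (iii), integrate over
$[4X,5X)\times[0,X)^{n-1}$, where $|Q|/(7X)^n\leq M\one_Q\leq|Q|/X^n$. In
particular, the weights $\one_{\Pi_X}$ and $\one_{Q_0}+\one_{\Pi_{10}}$
satisfy $|Q|\,\|w\|_{L^\infty(Q)}\lesssim\tau(Q)$, so their $C_p$ constants are
uniformly bounded.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(a)]
Fix an integer $L\geq4$. Choose $X\geq2^{L+3}$ so large that
$\omega(X^{-n/2})$ and $X^{n(p-1)/2}$ are both at least $2^{Lnp}$. Let
$$v=\one_{Q_0}+c\one_{\Pi_X},\qquad c=2^{-Lnp}X^{n(p-1)}\geq1.$$
We claim that, uniformly in $L$,
$$|Q|\,\|v\|_{L^\infty(Q)}\lesssim\int_{\R^n}(M\one_Q)^p\,\omega(M\one_Q)\,v .$$
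This follows from (i) and (ii) unless $Q$ meets $Q_0$, misses $\Pi_X$, and has
$2<\ell(Q)<X$. In that case (iii) bounds the right-hand side below by a
multiple of $2^{-Lnp}|Q|^p\omega(|Q|/X^n)$. This is at least $|Q|$: use the
first condition on $X$ if $\ell(Q)\leq\sqrt X$, and the second otherwise. So
$v$ satisfies \eqref{Cpomega} with $\varphi(t)=t$, uniformly in $L$.

Let $J\geq\log X$ be large. For $3\leq i\leq L$ let $I_i$ be the cube centered
at $2^ie_1$ with $|I_i|=e^{-J}2^{in}$. Put $F=\bigcup_iI_i$ and
$f=e^JJ^{-\al}\one_F$. A cube that meets $Q_0$ and $I_i$ has side at least a
constant times $2^i$. Hence $M\one_F\leq C_0e^{-J}$ on $Q_0$, with
$C_0=C_0(n)$. On $\Pi_X$ we have $M\one_F(x)\lesssim e^{-J}2^{Ln}|x|^{-n}$. By
\eqref{sets},
$$\int_{\R^n}(M_\Phi f)^pv\lesssim1+c\,2^{Lnp}\int_{|x|\geq X}
\Big(1+\frac{\log|x|}J\Big)^{\al p}\frac{dx}{|x|^{np}}\lesssim1 .$$

Let $b=(\log^+(C_0^{-1}e^JM\one_F))^{1/r}$. Then $\|b\|_{\Osc}\lesssim1$ by
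\eqref{roots}, $b=0$ on $Q_0$, and $b^m=(J-\log C_0)^\al$ almost everywhere on
$F$. So for $x\in Q_0$,
$$|\Rz^m_bf(x)|\approx e^J\sum_{i=3}^L\int_{I_i}\frac{y_1-x_1}{|x-y|^{n+1}}\,dy
\approx L .$$
Apply Lemma~\ref{lem:glue} to these weights $v$ and the functions
$G=(M_\Phi f)^p$, for $L=4,5,\dots$. The resulting weight satisfies
\eqref{Cpomega} with $\varphi(t)=t$. The translates of $b$ and $f$ show that
the constant in \eqref{main} is at least a fixed multiple of $L$, for every
$L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(b)]
We now add a small positive floor, which makes spikes expensive. Let
$u(x)=(1+|x|)^{-n/2}$, an $A_1$ weight. For $N\geq2$ and
$X\geq\max(10,N^8)$ let
$$v=\one_{Q_0}+N^{-1}u+c\one_{\Pi_X},\qquad
c=NX^{n(p-1)}(\log X)^{-\al p}.$$

We first show that $v$ satisfies \eqref{main} for every CZO, with a constant
independent of $N$ and $X$. Theorem~\ref{thm:suff} takes care of the second
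and third terms of $v$. So, normalizing
$\|b\|_{\Osc}=\|M_\Phi f\|_{L^p(v)}=1$, we must prove that
\begin{equation}\label{goal}
\int_{Q_0}|T^m_bf|^p\lesssim1 .
\end{equation}

Let $B_i=2^iQ_0$, and define $q\in(1,p)$ by $\frac1q=\frac12(1+\frac1p)$. We
claim that
\begin{equation}\label{decay}
\|f\|_{q,B_i}\lesssim2^{-in/(4p)},\qquad i\geq0.
\end{equation}
Since $\int|f|^pu\leq N$, we have
$\|f\|_{p,B_i}\lesssim(N2^{-in/2})^{1/p}$. If $2^i>\sqrt X$, then
$N\leq2^{in/4}$ and \eqref{decay} follows. Suppose $2^i\leq\sqrt X$, and let
$Q^*=2XQ_0$. As $|Q^*\cap\Pi_X|\gtrsim X^n$, we have
$cX^n\|f\|_{\Phi,Q^*}^p\lesssim1$. By \eqref{holder},
$$\int_{B_i}|f|\lesssim X^n(\log X)^{-\al}\|f\|_{\Phi,Q^*}\lesssim N^{-1/p}.$$
Thus
$\|f\|_{q,B_i}\leq\|f\|_{1,B_i}^{1/2}\|f\|_{p,B_i}^{1/2}\lesssim2^{-in/2}$,
which proves \eqref{decay}.

Let $f_0=f\one_{B_2}$. On $\Pi_{10}$ we have
$M_\Phi f_0(x)\lesssim\|f\|_{q,B_2}|x|^{-n/q}$. Theorem~\ref{thm:suff} for the
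weight $\one_{Q_0}+\one_{\Pi_{10}}$ therefore gives
$$\int_{Q_0}|T^m_bf_0|^p\lesssim\int_{Q_0}(M_\Phi f)^p+\|f\|_{q,B_2}^p
\lesssim1.$$
For $x\in Q_0$, the size of the kernel, the bound
$|b_{B_i}-b_{Q_0}|\lesssim i$, \eqref{holder} and \eqref{decay} give
$$|T^m_b(f-f_0)(x)|\lesssim\sum_{i\geq3}\big(|b(x)-b_{Q_0}|^m+i^m\big)
\|f\|_{q,B_i}\lesssim|b(x)-b_{Q_0}|^m+1 .$$
This proves \eqref{goal}. The same argument applies to every translate of $v$.

Next let $Q=N^{1/n}Q_0$ and $G=(M\one_Q)^p\omega(M\one_Q)$. In the rest of the
proof constants may depend on $\omega$. We have
$\int_{Q_0}G=2^n\omega(1)$, and by scaling
$N^{-1}\int Gu\leq N^{-1}\int G\lesssim1$. For fixed $N$, the hypothesis on
$\omega$ shows that as $X\to\infty$,
$$c\int_{\Pi_X}G=o(1)\,X^{n(p-1)}(\log X)^{-\al p}
\int_{|x|\geq X}\frac{(\log|x|)^{\al p}}{|x|^{np}}\,dx=o(1).$$
So we can choose $X=X(N)$ with $\int Gv\leq A$, where $A$ is independent of
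$N$.

Apply Lemma~\ref{lem:glue} to these $v$ and $G$, for $N=2,3,\dots$. The
resulting weight $w$ satisfies \eqref{main} for every CZO. For the translates
$Q_0+z_N\subset Q+z_N$, the left-hand side of \eqref{Cpomega} is at least
$\kappa_N$ and the right-hand side is at most
$C\varphi(1/N)(A+2)\kappa_N$. Hence \eqref{Cpomega} fails whenever
$\varphi(t)\to0$ as $t\to0$.
\end{proof}

\section{Control by the Hardy-Littlewood maximal operator}\label{unbumped}

Here we prove Theorem~\ref{thm:Ap}. Norms are taken in $L^p(w)$, and constants
may depend on $w$. If $w\in A_p$, both inequalities follow from the
boundedness of $M$ and $H^m_b$ on $L^p(w)$.

For the converse it is enough to show that $\|Mg\|\lesssim\|g\|$ for
$0\leq g\in C^\infty_c$. Mollification and Fatou's lemma then extend this to
$L^\infty_c$, and Muckenhoupt's theorem gives $w\in A_p$. Note that
$\|Mg\|<\infty$ by the hypothesis on $w$.

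We break $g$ into fine spikes. For $0<\theta<1/34$ and $\ep>0$ let
$$F=\Z^n+[0,\theta)^n,\qquad f_\ep=\theta^{-n}g\one_{\ep F},\qquad
g_\ep(x)=\sup_{|y-x|_\infty\leq\ep}g(y).$$
Call the cubes $\ep(k+[0,1)^n)$, $k\in\Z^n$, cells. If $x\in Q$ and
$\ell(Q)\leq\ep$, then $(f_\ep)_Q\leq\theta^{-n}g_\ep(x)$. If $\ell(Q)>\ep$,
each cell $S$ that meets $Q$ lies in $3Q$ and has $f_\ep(S)\leq g_\ep(S)$. So
$Mf_\ep\leq\theta^{-n}g_\ep+3^nMg_\ep$. Since $g_\ep\to g$ uniformly, with
supports in a fixed cube,
\begin{equation}\label{upper}
\limsup_{\ep\to0}\|Mf_\ep\|\leq\theta^{-n}\|g\|+3^n\|Mg\|.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:Ap}(a)]
For each cell $S$,
$$\int_SMf_\ep\geq\theta^{-n}(\inf_Sg)\int_SM\one_{S\cap\ep F}
\gtrsim\log(1/\theta)\,|S|\inf_Sg .$$
Summing over the cells in a cube, we find that
$\liminf_{\ep\to0}M^2f_\ep\gtrsim\log(1/\theta)Mg$ at every point. By Fatou's
lemma, the hypothesis and \eqref{upper},
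$$\log(1/\theta)\|Mg\|\lesssim\theta^{-n}\|g\|+\|Mg\|.$$
Now take $\theta$ small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Ap}(b)]
We first show that $w\in A_\infty$. Given an interval $I$, take $f=\one_I$ and
$b=(\log(1/M\one_I))^{1/r}$. Then $b=0$ on $I$, and off $I$ we have
$|H^m_bf|=b^m|H\one_I|\gtrsim b^mM\one_I$. By \eqref{roots} and the
hypothesis,
$$\int_\R(M\one_I)^p\log(1/M\one_I)^{\al p}\,w\lesssim\tau(I)<\infty .$$
So there is a constant $\Lambda$, independent of $I$, such that the complement
of $\Lambda I$ contributes at most half of $\tau(I)$. Then
$\tau(\Lambda I)\lesssim\tau(I)\leq2w(\Lambda I)$. In other words,
$\tau(I)\lesssim w(I)$ for all $I$. The test in the proof of
Theorem~\ref{thm:nec} now gives $\log(|I|/|E|)^{\al p}w(E)\lesssim w(I)$ for
$E\subset I$, and so $w\in A_\infty$.

Choose $0<s<1$ with $w\in A_{p/s}$. The function $g+iHg$ extends to an $H^2$
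function on the upper half-plane. The $s$-th power of its modulus is bounded
by the Poisson integral of $|g+iHg|^s$. Since $g\geq0$, this gives
$Mg\lesssim M(|g+iHg|^s)^{1/s}$, and hence
\begin{equation}\label{poisson}
\|Mg\|\lesssim\|g\|+\|Hg\|.
\end{equation}

Let $D=\Z+[\frac14,\frac34]$. On $D$ we have $M\one_F\leq17\theta$. So the
symbol
$$b(x)=\Big(\log^+\frac{M\one_F(x/\ep)}{17\theta}\Big)^{1/r}$$
vanishes on $\ep D$, and $b^r=\log(1/(17\theta))$ almost everywhere on
$\ep F$. Its seminorm is bounded by \eqref{roots}. Therefore
\begin{equation}\label{test}
\log(1/\theta)^\al\,\|\one_{\ep D}Hf_\ep\|\lesssim\|H^m_bf_\ep\|
\lesssim\|Mf_\ep\|.
\end{equation}

For $x\in\ep D$,
$$\pi Hf_\ep(x)=\frac1\theta\int_0^\theta
\sum_{k\in\Z}\frac{\ep\,g(\ep(k+t))}{x-\ep(k+t)}\,dt.$$
Fix an even $\chi\in C^\infty_c$ with $\chi(0)=1$, and write $g(y)$ as the sum
of $g(y)-g(x)\chi(x-y)$ and $g(x)\chi(x-y)$. The first part gives Riemann sums
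that converge to $\pi Hg(x)$, uniformly in $t$ and locally uniformly in $x$.
The second part gives $g(x)\sum_k\phi(\xi-k)$, where
$\phi(y)=\chi(\ep y)/y$ and $\xi=x/\ep-t$. Here $\phi$ is odd,
$|\phi'(y)|\lesssim y^{-2}$ and $\operatorname{dist}(\xi,\Z)\geq\frac18$.
Pairing the terms on the two sides of $\xi$ shows that the sum is bounded,
independently of $\ep$, $\theta$ and $\xi$. Thus, locally uniformly as
$\ep\to0$,
$$|Hg|\leq|Hf_\ep|+Cg+o(1)\qquad\text{on }\ep D.$$
The functions $\one_{\ep D}$ tend to $\frac12$ weak$^*$ in $L^\infty$.
Integrating over bounded intervals and using \eqref{test} and \eqref{upper},
we get
$$\|Hg\|\lesssim\|g\|+\log(1/\theta)^{-\al}\big(\theta^{-1}\|g\|+\|Mg\|\big).$$
Combining this with \eqref{poisson} and taking $\theta$ small gives
$\|Mg\|\lesssim\|g\|$.
\end{proof}

\end{document}
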